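# Sharp maximal regularity for the time-periodic Cahn–Hilliard–Gurtin system on general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full Cahn–Hilliard–Gurtin system with Lipschitz coefficients, positive viscosity and positive mobility, on a bounded or unbounded uniformly $C^{2,1}$ domain. Under Gurtin's dissipation inequality, we prove that time-periodic maximal $L^q$–$L^p$ regularity holds if and only if $\beta B-a\otimes c$ is uniformly positive definite. Without that inequality, we characterize maximal regularity by finitely many stationary $L^2$ problems and show that resonant periods can occur.

## 1. Introduction and results

Let $n\ge2$ and $\mathbb T=\mathbb R/T\mathbb Z$. Let $\Omega\subset\mathbb R^n$ be a uniformly $C^{2,1}$ domain with boundary $\Gamma$ and outer normal $\nu$. This means that in a ball of fixed radius about any boundary point, $\Omega$ is, after a rigid motion, the set $\{x_n>\phi(x')\}$, where $\phi(0)=0$, $\nabla\phi(0)=0$ and $\|\phi\|_{W^{3,\infty}(\mathbb R^{n-1})}$ is uniformly bounded. Bounded and exterior $C^{2,1}$ domains, half spaces and layers are included.

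The linear part of Gurtin's model [6] is

$$
\begin{aligned}
\partial_tu-\operatorname{div}(a\,\partial_tu+B\nabla\mu)&=f&&\text{in }\mathbb T\times\Omega,\\
\beta\,\partial_tu-\Delta u+c\cdot\nabla\mu-\mu&=g&&\text{in }\mathbb T\times\Omega,\\
\nu\cdot(a\,\partial_tu+B\nabla\mu)=h,\qquad\partial_\nu u&=k&&\text{on }\mathbb T\times\Gamma.
\end{aligned}\tag{1}
$$

**Standing assumption.** The scalar $\beta$, the vectors $a,c$ and the matrix $B$ are real, bounded, Lipschitz functions of $x$. Moreover $\beta\ge\varepsilon$ and $B\xi\cdot\xi\ge\varepsilon|\xi|^2$ for some $\varepsilon>0$. The matrix $B$ need not be symmetric.

Thermodynamics imposes Gurtin's inequality

$$\beta z^2+z\,(a+c)\cdot\xi+B\xi\cdot\xi\ge0\qquad(x\in\Omega,\ z\in\mathbb R,\ \xi\in\mathbb R^n).\tag{G}$$

We call (G) *strict* if the left side is at least $\varepsilon'(z^2+|\xi|^2)$ for some $\varepsilon'>0$.

Let $1<p,q<\infty$. Write $L^q_\perp(X)$ and $W^{1,q}_\perp(X)$ for the spaces of $X$-valued functions on $\mathbb T$ with mean zero. Spatial spaces are over $\Omega$. Set

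$$
\begin{aligned}
\mathbb E&=\big(W^{1,q}_\perp(W^{1,p})\cap L^q_\perp(W^{3,p})\big)\times L^q_\perp(W^{2,p}),\\
\mathbb F&=L^q_\perp(L^p)\times L^q_\perp(W^{1,p})\times L^q_\perp(W^{1,p})\times\big(W^{1,q}_\perp(L^p)\cap L^q_\perp(W^{2,p})\big).
\end{aligned}
$$

We say that $\mathrm{MR}(T,p,q)$ holds if (1) has exactly one solution $(u,\mu)\in\mathbb E$ for every $(f,g,h,k)\in\mathbb F$. Only the traces of $h$ and $k$ enter (1). By the open mapping theorem, (1) is then an isomorphism from $\mathbb E$ onto the product of the interior data spaces and the trace spaces. In particular, $\|(u,\mu)\|_{\mathbb E}\le C\|(f,g,h,k)\|_{\mathbb F}$.

For $p=q$ on the half space, the two trace spaces are those used in [8, 9]:

$$L^p_\perp(W^{1-1/p,p}(\Gamma))\quad\text{and}\quad W_\perp^{1-1/(2p),p}(L^p(\Gamma))\cap L^p_\perp(W^{2-1/p,p}(\Gamma)).$$

For $p\ne q$ see [2]. We do not need these descriptions.

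### Previous results

* Neuttiens and Sauer [8, Theorem 1.1] proved $\mathrm{MR}(T,2,2)$ for $\Omega=\mathbb R^n_+$, $\beta=1$, $B=I$ and $a=c=0$.
* In [9] they extended this to $\mathrm{MR}(T,p,p)$ and any constant $c$, still on the half space with $\beta=1$, $B=I$ and $a=0$. To my knowledge this is the best periodic result for (1). That paper also treats dynamic boundary conditions, which are not considered here.
* Wilke [12] proved maximal $L^p$ regularity for the initial value problem on bounded $C^3$ domains. He assumes strict (G), constant $\beta$, $\operatorname{div}a=\operatorname{div}c=0$, $a\cdot\nu=c\cdot\nu=0$, and $B=bI$. He remarks that the last assumption can be relaxed.

### New results

The decisive condition is that, for some $\varepsilon_0>0$,

$$\beta\,B\xi\cdot\xi-(a\cdot\xi)(c\cdot\xi)\ge\varepsilon_0|\xi|^2\qquad(x\in\Omega,\ \xi\in\mathbb R^n).\tag{E}$$

**Theorem 1.** *Assume (G). Let $T>0$ and $1<p,q<\infty$. Then $\mathrm{MR}(T,p,q)$ holds if and only if (E) holds.*

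Strict (G) implies (E), as one sees by taking $z=-c\cdot\xi/\beta$ (compare [12, Proposition 2.1]). On the other hand, $\beta=1$, $B=I$, $a=c=e_1$ satisfy (G) but not (E). For these coefficients maximal regularity fails for every domain and every period.

We can also drop (G). Let $\Pi=\{\lambda\ne0:\operatorname{Re}\lambda\ge0\}$. Call $\lambda\in\Pi$ *regular* if (1), with $\partial_t$ replaced by $\lambda$, is uniquely solvable in $H^3\times H^2$ for all data in $L^2\times H^1\times H^1\times H^2$. Call $\infty$ *regular* if

$$w-\operatorname{div}(aw+B\nabla\mu)=f,\qquad\beta w+c\cdot\nabla\mu-\mu=g,\qquad\nu\cdot(aw+B\nabla\mu)=h\ \text{ on }\Gamma\tag{2}$$

is uniquely solvable in $H^1\times H^2$ for all data in $L^2\times H^1\times H^1$.

**Theorem 2.** *Let $T>0$ and $\lambda_j=2\pi ij/T$. The following are equivalent.*

1. *$\mathrm{MR}(T,p,q)$ holds for some $p,q\in(1,\infty)$.*
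2. *$\mathrm{MR}(T,p,q)$ holds for all $p,q\in(1,\infty)$.*
3. *The points $\infty$ and $\lambda_j$, $j\in\mathbb Z\setminus\{0\}$, are regular.*

*If $\infty$ is regular, then (E) holds and all sufficiently large $\lambda\in\Pi$ are regular. Thus statement 3 reduces to finitely many conditions.*

Part (a) of the next result contains the theorems of [8, 9] on (1). Part (b) shows that the result of [9] for arbitrary $c$ fails for anisotropic $B$.

**Corollary 3.** *Let $\Omega=\mathbb R^n_+$ and let the coefficients be constant. Then $\mathrm{MR}(T,p,q)$ holds if and only if (E) holds and none of the homogeneous problems at $\infty$ and $\lambda_j$, $j\neq0$, has a nonzero solution $e^{i\xi\cdot x'}U_0(x_n)$ with $\xi\in\mathbb R^{n-1}$ and $U_0$ exponentially decaying. Moreover:*

*(a) If $a=0$ and $B=I$, then $\mathrm{MR}(T,p,q)$ holds for all $\beta,c,T,p,q$.*

*(b) There are coefficients with $n=2$, $a=0$ and $B$ symmetric for which it holds for all small $T$ but fails for $T=\pi/2$.*

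The following removes the structural assumptions from the linear theorem of [12].

**Corollary 4.** *Let $\infty$ be regular, which is the case under (G) and (E). Let $I=(0,T)$, $f\in L^q(I;L^p)$, $g,h\in L^q(I;W^{1,p})$ and $u_*\in W^{1,q}(I;W^{1,p})\cap L^q(I;W^{3,p})$. Then (1) on $I$, with $k=\partial_\nu u_*$ and $u(0)=u_*(0)$, has exactly one solution with $u$ in the same class as $u_*$ and $\mu\in L^q(I;W^{2,p})$.*

We also obtain periodic solutions of the nonlinear system for forcing of any size. For the one-dimensional viscous Cahn–Hilliard equation, see [7].

**Corollary 5.** *Let $n\le3$, let $\Omega$ be bounded, let (G) be strict, and let $2\le p,q<\infty$. Let $m\in\mathbb R$. Let $f\in L^q(\mathbb T;L^p)$ and $g\in L^q(\mathbb T;W^{1,p})$ be real, with $\int_\Omega f(t)\,dx=0$ for a.e. $t$. Then (1), with $h=k=0$ and $g$ replaced by $g-(u^3-u)$, has a solution*

$$u\in W^{1,q}(\mathbb T;W^{1,p})\cap L^q(\mathbb T;W^{3,p}),\qquad\mu\in L^q(\mathbb T;W^{2,p}),$$

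*such that $u$ has spatial mean $m$.*

**Method.** The proofs in [8, 9] factorize the determinant. We observe instead that (E) yields a reweighted energy inequality. After a tangential Fourier transform, this gives a pointwise bound by iterated maximal functions. We combine this with several known devices: Agmon's auxiliary parameter, operator-valued multipliers in the tangential variables (as in [3]), Combes–Thomas exponential weights, and a renormalization in the spirit of DiPerna and Lions.

## 2. Conventions and tools

Extend $\nu$ to a field in $W^{2,\infty}(\Omega)$. For $\lambda\in\Pi$, let $L(\lambda)(u,\mu)$ be the four left sides of (1), with $\partial_t$ replaced by $\lambda$, regarded as functions on $\Omega$. Then $L(\lambda)$ maps

$$\mathsf E_p=W^{3,p}\times W^{2,p}\quad\text{to}\quad\mathsf F_p=L^p\times W^{1,p}\times W^{1,p}\times W^{2,p}.$$

Let $L(\infty)(w,\mu)$ be the left sides of (2). For this operator, $\mathsf E_p$ and $\mathsf F_p$ mean $W^{1,p}\times W^{2,p}$ and $L^p\times W^{1,p}\times W^{1,p}$.

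Write $F\doteq F'$ if the first two components agree and the others have equal traces. An operator $L$ is *invertible at $p$* if $LU\doteq F$ has exactly one solution $U=L^{-1}F\in\mathsf E_p$ for each $F\in\mathsf F_p$. We use the shifted operators

$$L_s=L+s^2K,\qquad K(u,\mu)=(\mu,u,0,0),\qquad K(w,\mu)=(\mu,0,0)\ \text{ at }\infty.$$

To obtain square function estimates, we let functions take values in Euclidean $\mathbb C^N$ and replace $\lambda$ by a diagonal matrix $\Lambda$ with entries in $\Pi$. For $\sigma\ge1$ put $|v|_m=\sum_{j\le m}\sigma^{m-j}\|\nabla^jv\|_{L^p}$ and

$$\|U\|_{\mathsf E}=|\Lambda u|_1+|u|_3+|\mu|_2,\qquad\|F\|_{\mathsf F}=|f|_0+|g|_1+|h|_1+|k|_2+|\Lambda k|_0.$$

A family $L(\lambda)$ is *uniformly invertible* on $\Sigma\subset\Pi$ if it is invertible there and $\|L(\Lambda)^{-1}F\|_{\mathsf E}\le C\|F\|_{\mathsf F}$ for all $N$ and all $\Lambda$ with entries in $\Sigma$. This property does not depend on the fixed value of $\sigma$ in the norms.

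By Gaussian averaging (Marcinkiewicz–Zygmund), linear estimates between $L^p$-Sobolev norms extend to $\mathbb C^N$-valued functions with constants independent of $N$. For operators between closed subspaces of $L^p$ or $L^p(\ell^2)$, R-boundedness is equivalent to the square function estimate. These spaces are UMD. We use the following published results.

**(T1)** [4] The Hardy–Littlewood maximal operator, acting componentwise, is bounded on $L^p(\ell^2)$ for $1<p<\infty$.

**(T2)** [10, 11] Let $X,Y$ be UMD spaces and let $m:\mathbb R^d\to\mathcal L(X,Y)$ be smooth. Suppose $\{|\xi|^{|\alpha|}\partial^\alpha m(\xi):\xi\in\mathbb R^d,\ |\alpha|\le d\}$ is R-bounded. Then $m$ is an $L^p$ Fourier multiplier, with norm at most $C(X,Y,p,d)$ times the R-bound.

**(T3)** [1] Let $X,Y$ be UMD spaces. If $\{M_j\}$ and $\{j(M_{j+1}-M_j)\}$ are R-bounded in $\mathcal L(X,Y)$, then $(M_j)_{j\in\mathbb Z}$ is an $L^q(\mathbb T)$ multiplier for $1<q<\infty$.

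**(T4)** [11] Let $A$ be a closed operator in a UMD space. If $\{\lambda(\lambda-A)^{-1}:\operatorname{Re}\lambda\ge R\}$ is R-bounded, then $\partial_t-A$ has maximal $L^q$ regularity on bounded intervals.

With $X=Y=\ell^2$, (T2) gives on $\mathbb R^n$, uniformly in $\Lambda$,

$$\|\Lambda v\|_{L^p}+\||\Lambda|^{1/2}v\|_{W^{1,p}}+\|v\|_{W^{2,p}}\le C\|(\Lambda+1-\Delta)v\|_{L^p}.\tag{3}$$

## 3. The model problem

In this section the coefficients are constant and satisfy (E). Constants depend on them only through their size, $\varepsilon$ and $\varepsilon_0$.

**Lemma 6.** *There are $\delta>0$ and $\theta\in[\delta,1/\delta]$ such that, for all $z\in\mathbb C$ and $\zeta\in\mathbb C^n$,*

$$\operatorname{Re}\big[\theta(az+B\zeta)\cdot\bar\zeta+(\beta z+c\cdot\zeta)\bar z\big]\ge\delta(|z|^2+|\zeta|^2).$$

*Proof.* It suffices to take $z,\zeta$ real. The admissible coefficients form a compact set, and positive definiteness is an open condition. So it suffices to find $\theta$ for each fixed choice of coefficients.

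Only the symmetric part of $B$ matters, and linear changes of $z$ and $\zeta$ reduce us to $\beta=1$, $B=I$. We then need $|\theta a+c|^2<4\theta$. If $a=0$, take $\theta$ large. If $c=0$, take $\theta$ small.

Otherwise take $\theta=|c|/|a|$ and $\xi=\theta a+c$. Then $\theta a\cdot\xi=c\cdot\xi=|\xi|^2/2$. If $\xi\ne0$, (E) gives $|\xi|^4/(4\theta)<|\xi|^2$. Hence $|\xi|^2<4\theta$ in all cases. ∎

Let $\xi\in\mathbb R^{n-1}$, $\kappa=(1+|\xi|^2)^{1/2}$ and $D=(i\xi,\partial_y)$. For $U=(u,\mu)$ on $\mathbb R_+$, put $w=\lambda u$, $J=aw+BD\mu$ and

$$P(\xi)U=\big(\mu-D\cdot J,\ \ \beta w+\kappa^2u-u''+c\cdot D\mu,\ \ -J_n,\ \ -u'\big).$$

Define the functions $[v]_m=\sum_{j\le m}\kappa^{m-j}|v^{(j)}|$ and

$$[U]=[w]_1+[u]_3+[\mu]_2,\qquad[F]=|f|+[g]_1+[h]_1+[k]_2+|\lambda k|.$$

By inspection,

$$\kappa^{|\alpha|}[(\partial_\xi^\alpha P)U]\le C[U].\tag{4}$$

Let $\mathcal M$ be the uncentred maximal operator on $\mathbb R_+$, and let $\mathcal M^l$ be its iterates. We have $|\phi|\le\mathcal M\phi$ a.e. and

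$$r\int_0^\infty e^{-r|y-z|}|\phi(z)|\,dz\le2\mathcal M\phi(y)\qquad(r>0).\tag{5}$$

**Lemma 7.** *For $\lambda\in\Pi$ and $F\in\mathsf F_p(\mathbb R_+)$, the problem $P(\xi)U\doteq F$ has a unique solution $U=S(\xi)F\in\mathsf E_p(\mathbb R_+)$. It satisfies*

$$[U]\le C\,\mathcal M^4[F]\quad\text{a.e.},$$

*with $C$ independent of $\lambda$ and $\xi$.*

*Proof.* Substitute $u=\kappa^{-3}\tilde u(\kappa y)$, $\mu=\kappa^{-2}\tilde\mu(\kappa y)$, $\lambda=\kappa^2\tilde\lambda$ and $\xi=\kappa\tilde\xi$. Since $\mathcal M$ commutes with dilations, we may replace $\kappa$ by $1$. The first equation becomes $s^2\mu-D\cdot J=f$, where $s^2+|\xi|^2=1$. We first prove the estimate for any solution, which also gives uniqueness.

*Step 1: removing $k$.* Let $r=(1+|\lambda|)^{1/2}$ and $u_0=k(0)r^{-1}e^{-ry}$. The trace inequality on $(0,1/r)$ gives $r^2|k(0)|\le Cr\int_0^{1/r}[F]$. By (5),

$$[(u_0,0)]\le Cr^2|k(0)|e^{-ry}\le C\mathcal M[F].$$

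Subtract $(u_0,0)$ and use (4). It remains to prove $[U]\le C\mathcal M^3[F]$ when $k=0$.

*Step 2: a localized energy estimate.* Fix $y_0>0$ and put $\eta=e^{-\tau|y-y_0|}$, with $0<\tau\le\frac12$. Write $\|\cdot\|$ for the $L^2$ norm and set

$$A=\|\eta w\|+\|\eta\mu\|+\|\eta\mu'\|.$$

This is finite because $w,\mu,\mu'$ are bounded. Testing the second equation with $\eta^2\bar u$ gives $\|\eta u'\|\le C(A+\|\eta g\|)$.

Now test the first equation with $\theta\eta^2\bar\mu$ and the second with $\eta^2\bar w$. Add and take real parts. The term $\bar\lambda(\|\eta u\|^2+\|\eta u'\|^2)$ has nonnegative real part. The terms containing $\eta'$ are bounded by $C\tau A(A+\|\eta u'\|)$. Since $s^2|\mu|^2+|D\mu|^2=|\mu|^2+|\mu'|^2$, Lemma 6 gives

$$A^2\le C\tau A^2+CA\|\eta g\|+C\|\eta\mu\|_{L^\infty}\big(\|\eta f\|_{L^1}+\|\eta h\|_{L^\infty}\big).$$

Fix $\tau$ small. We have $\|\eta\mu\|_{L^\infty}\le CA$ and $W^{1,1}(\mathbb R_+)\subset L^2\cap L^\infty$. Therefore

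$$A\le C\int_0^\infty\eta[F]\le C\mathcal M[F](y_0).$$

The first equation also gives

$$|J_n'|\le|f|+C(|w|+|\mu|+|\mu'|).\tag{6}$$

Apply $W^{1,1}\subset L^\infty$ on $(y_0,y_0+1)$ to $\mu$ and $J_n$. As $y_0$ is arbitrary,

$$|\mu|+|J_n|\le C\mathcal M[F].\tag{7}$$

*Step 3: the highest derivatives.* By the definition of $J_n$,

$$\mu'=(J_n-a_nw)/B_{nn}+b_1\mu\tag{8}$$

with a bounded constant $b_1$. Inserting this in the second equation gives

$$\rho^2u-u''=g_*:=g-c_nJ_n/B_{nn}+b_2\mu,\qquad\rho^2=1+(\beta-a_nc_n/B_{nn})\lambda,$$

with $b_2$ bounded. By (E), $|\rho|^2\simeq1+|\lambda|$, and we can take $|\arg\rho|\le\pi/4$.

Thus $u$ solves a Neumann problem with right side $g_*$, and $u'$ solves a Dirichlet problem with right side $g_*'$. The Green functions are $(e^{-\rho|y-z|}\pm e^{-\rho(y+z)})/(2\rho)$. Hence (5) gives

$$|\rho^2u|\le C\mathcal Mg_*,\qquad|\rho^2u'|\le C\mathcal M(g_*').$$

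By (7), $|g_*|\le C\mathcal M[F]$. So $u,w,u''$ are bounded by $C\mathcal M^2[F]$. By (8) and (6), so are $\mu'$, $J_n'$ and $g_*'$. It follows that $u',w',u'''$ are bounded by $C\mathcal M^3[F]$. Differentiating (8) gives the same bound for $\mu''$.

*Step 4: existence.* Let $k=0$ and let $F$ be smooth with compact support in $[0,\infty)$. The weak problem for $(w,\mu)\in H^1\times H^1$, with test functions $(z,\varphi)$, is given by the form

$$\mathfrak a=\int_0^\infty\theta\big(s^2\mu\bar\varphi+J\cdot\overline{D\varphi}\big)+(\beta w+c\cdot D\mu)\bar z+\lambda^{-1}(w\bar z+w'\bar z').$$

On the diagonal,

$$\operatorname{Re}\mathfrak a\ge\delta(\|w\|^2+\|\mu\|_{H^1}^2),\qquad|\lambda|^{-1}\|w\|_{H^1}^2\le|\mathfrak a|+C\operatorname{Re}\mathfrak a.$$

So $|\mathfrak a|$ is coercive, and Lax–Milgram gives a weak solution. The equations give successively $J_n\in H^1$, $\mu\in H^2$ and $u\in H^3$. The pointwise estimate then gives $U\in\mathsf E_p$. Density and Step 1 finish the proof. ∎

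On $\mathbb R^n_+$ define, with $J=a\lambda u+B\nabla\mu$,

$$P_\sigma U=\big(\sigma^2\mu-\operatorname{div}J,\ \ \beta\lambda u+\sigma^2u-\Delta u+c\cdot\nabla\mu,\ \ -J_n,\ \ -\partial_nu\big).$$

**Proposition 8.** *$P_\sigma$ is uniformly invertible on $\Pi$ at every $p$, with a constant independent of $\sigma\ge1$. The inverses for different $p$ agree on common data.*

*Proof.* By scaling, let $\sigma=1$. The tangential symbol of $P_1$ is $P(\xi)$. Put $\varrho=\kappa+|\lambda|^{1/2}$ and

$$Q(\xi)=\operatorname{diag}\big(1,(\kappa-\partial_y)^{-1},(\kappa-\partial_y)^{-1},(\varrho-\partial_y)^{-2}\big),$$

where $(r-\partial_y)^{-1}\phi(y)=\int_y^\infty e^{-r(z-y)}\phi(z)\,dz$. Then $Q(\xi)$ is an isomorphism from $L^p(\mathbb R_+)^4$ onto $\mathsf F_p(\mathbb R_+)$.

The operators $r(r-\partial_y)^{-1}$ and $\partial_y(r-\partial_y)^{-1}$ are pointwise dominated by $C\mathcal M$. Also $|\partial^\alpha\varrho|=|\partial^\alpha\kappa|\le C\kappa^{1-|\alpha|}$ for $\alpha\ne0$. Hence $\kappa^{|\alpha|}[(\partial^\alpha Q)\phi]\le C\mathcal M^l|\phi|$ for some $l=l(\alpha)$.

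Let $Z(\xi)U$ be the tuple consisting of $D^\gamma w$ for $|\gamma|\le1$, $D^\gamma u$ for $|\gamma|\le3$, and $D^\gamma\mu$ for $|\gamma|\le2$. Then $\kappa^{|\alpha|}|(\partial^\alpha Z)U|\le C[U]$. The family $S$ is smooth in $\xi$, with $\partial_jS=-S(\partial_jP)S$. By (4), Lemma 7 and the product rule, $m=ZSQ$ satisfies, with a larger $l(\alpha)$,

$$\kappa^{|\alpha|}\,|\partial^\alpha m(\xi)\phi|\le C\mathcal M^l|\phi|,$$

uniformly in $\lambda$ and $\xi$. For a diagonal $\Lambda$, let $m$ act componentwise. By (T1), it satisfies the hypothesis of (T2) on $L^p(\mathbb R_+;\ell^2)$, uniformly in $\Lambda$.

Let $F$ be smooth and compactly supported in $x'$, and let $\mathcal F$ be the Fourier transform in $x'$. Then $U=\mathcal F^{-1}S\mathcal FF$ solves $P_1U\doteq F$, and

$$\|U\|_{\mathsf E}\le C\|\mathcal F^{-1}Q^{-1}\mathcal FF\|_{L^p}\le C\big(\|F\|_{\mathsf F}+\||\Lambda|^{1/2}k\|_{W^{1,p}}\big)\le C\|F\|_{\mathsf F}.$$

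The last step is (3), applied to an extension of $k$.

Such $F$ are dense, by cut-off and mollification in $x'$, and this procedure preserves vanishing traces. So the solution operator extends to $\mathsf F_p$ and annihilates all $F\doteq0$. By uniqueness in Lemma 7 and density, it is also a left inverse of $P_1$. On smooth compactly supported data it does not depend on $p$, which gives the last assertion. ∎

## 4. Stationary problems on $\Omega$

**Lemma 9.** *Let $s\ge0$. Suppose $L_s$ is uniformly invertible at $p$ on a sequence $\lambda_j\to\infty$. Then $L_s(\infty)$ is invertible at $p$. Moreover, $L_s(\infty)^{-1}(f,g,h)$ is the weak limit of $(\lambda_ju_j,\mu_j)$, where $(u_j,\mu_j)=L_s(\lambda_j)^{-1}(f,g,h,0)$.*

*Proof.* The sequence $(\lambda_ju_j,\mu_j)$ is bounded in $W^{1,p}\times W^{2,p}$. Hence $u_j\to0$ and $\Delta u_j\to0$ as distributions. Every weak limit point therefore solves the limit problem.

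It remains to prove uniqueness. Let $(w,\mu)\in W^{3,p}\times W^{2,p}$ and $L_s(\infty)(w,\mu)\doteq F$. Let $\chi\in W^{2,\infty}$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\Gamma$. Then

$$L_s(\lambda_j)(w/\lambda_j,\mu)\doteq(F,0)+\lambda_j^{-1}\big(0,\ s^2w-\Delta w,\ 0,\ \chi\,\nu\cdot\nabla w\big).$$

Letting $j\to\infty$ in the uniform estimate gives

$$\|w\|_{W^{1,p}}+\|\mu\|_{W^{2,p}}\le C\|F\|_{\mathsf F_p}+C\|\chi\nabla w\|_{L^p},$$

with $C$ independent of $\chi$. Shrinking the support of $\chi$ removes the last term. By density the estimate extends to $w\in W^{1,p}$. ∎

**Proposition 10.** *Assume (E), and fix finitely many exponents. For all large $\sigma$ and at each of these exponents, $L_\sigma$ is uniformly invertible on $\Pi$ and $L_\sigma(\infty)$ is invertible. The inverses agree on common data.*

*Proof.* For small $r$, cover $\overline\Omega$ by balls $O_j$ of radius at most $r$, each centred on $\Gamma$ or contained in $\Omega$, with overlap bounded independently of $r$. Choose $\chi_j,\psi_j\in C_c^\infty(O_j;[0,1])$ such that $\sum\chi_j=1$ on $\overline\Omega$, $\psi_j\chi_j=\chi_j$, and their derivatives up to order three are bounded by $C_r$.

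Freeze the coefficients at the centre of $O_j$. For a boundary ball, let $P^j$ be the pull-back of $P_\sigma$, with rotated coefficients, under the rigid motion followed by $(x',x_n)\mapsto(x',x_n-\phi(x'))$. For an interior ball, let $P^j$ be $P_\sigma$ on a half space containing $\overline{O_j}$. In that case the last two components of the error terms below have zero trace, and we replace them by $0$.

By Proposition 8, the inverses $S^j$ of $P^j$ are bounded uniformly in $j$, $\sigma$ and $\Lambda$. On $O_j\cap\Omega$, the top order coefficients of $L_\sigma-P^j$ are $O(r)$. Every lower order term gains a factor $\sigma^{-1}$, because $|v|_{m-1}\le\sigma^{-1}|v|_m$. Hence

$$\|(L_\sigma-P^j)V\|_{\mathsf F}\le C(r+\sigma^{-1})\|V\|_{\mathsf E}\qquad\text{if }\operatorname{supp}V\subset O_j.$$

For the same reason, the commutators of $L_\sigma$ and $P^j$ with $\chi_j$ and $\psi_j$ have norm at most $C_r/\sigma$. Multiplication by $\chi_j$ or $\psi_j$ has norm at most $C+C_r/\sigma$.

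Put $\mathcal RF=\sum_j\psi_jS^j\chi_jF$. Then $L_\sigma\mathcal RF\doteq F+\mathcal TF$, where

$$\mathcal TF=\sum_j\big([P^j,\psi_j]+(L_\sigma-P^j)\psi_j\big)S^j\chi_jF.$$

Summing $p$-th powers and using bounded overlap gives $\|\mathcal T\|\le Cr+C_r/\sigma$. If $L_\sigma U\doteq0$, then

$$P^j\chi_jU\doteq[L_\sigma,\chi_j]U+(P^j-L_\sigma)\chi_jU,$$

and the same summation gives $\|U\|_{\mathsf E}\le(Cr+C_r/\sigma)\|U\|_{\mathsf E}$.

Choose $r$ small and then $\sigma$ large. Then $L_\sigma^{-1}=\mathcal R(I+\mathcal T)^{-1}$, with the same Neumann series for all the given exponents. Lemma 9 gives the assertions at $\infty$. ∎

Taking $\lambda$ large does not make the shift small, because $\mu$ gains no power of $\lambda$. This is where the limit problem enters. As in [12], we control $\mu$ by an elliptic estimate in a weaker norm.

**Proposition 11.** *Assume (E), and let $L(\infty)$ be invertible at $p$. Then $L$ is uniformly invertible at $p$ on $\{\lambda\in\Pi:|\lambda|\ge R\}$ for some $R$.*

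*Proof.* The coefficients $(\beta,-c,-a,B^{\mathsf T})$ also satisfy (E). Fix $\sigma$ so that Proposition 10 applies to them at $p'$ and to the original coefficients at $p$. We claim that

$$L_\sigma(\infty)(w,\mu)\doteq(0,\phi,0)\quad\Longrightarrow\quad\|\mu\|_{L^p}\le C\|\phi\|_{L^p}.\tag{9}$$

Given $\psi\in L^{p'}$, solve

$$z+\sigma^2\varphi-\operatorname{div}(-cz+B^{\mathsf T}\nabla\varphi)=\psi,\qquad\beta z-a\cdot\nabla\varphi-\varphi=0,$$

with zero flux on $\Gamma$. Then $\|z\|_{L^{p'}}\le C\|\psi\|_{L^{p'}}$. Testing the first equation for $(w,\mu)$ with $\varphi$ gives $\int(\sigma^2\mu\varphi+B\nabla\mu\cdot\nabla\varphi)=-\int\beta wz$. Hence

$$\int\mu\psi=\int z(\mu-c\cdot\nabla\mu-\beta w)=-\int z\phi,$$

which proves (9).

On $X=L^p\times W^{1,p}$ define $H_\Lambda(f,g)=(\mu,u)$ and $H_\infty(f,g)=(\mu_\infty,0)$, where

$$(u,\mu)=L_\sigma(\Lambda)^{-1}(f,g,0,0),\qquad(w_\infty,\mu_\infty)=L_\sigma(\infty)^{-1}(f,g,0).$$

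With respect to interior data and boundary traces, $LL_\sigma^{-1}=I-\sigma^2KL_\sigma^{-1}$ is block triangular. Its diagonal blocks are $I-\sigma^2H$ and $I$, and its off-diagonal block is uniformly bounded. So $I-\sigma^2H_\infty$ is invertible by hypothesis, with a bound independent of $N$. It suffices to show that $H_\Lambda-H_\infty$ is small.

We have

$$L_\sigma(\infty)(\Lambda u-w_\infty,\ \mu-\mu_\infty)\doteq(0,\ \Delta u-\sigma^2u,\ 0).$$

If all entries of $\Lambda$ have modulus at least $R\ge1$, then (9) and interpolation give

$$\|(H_\Lambda-H_\infty)(f,g)\|_X\le C\|u\|_{W^{2,p}}\le CR^{-1/2}\big(R\|u\|_{W^{1,p}}+\|u\|_{W^{3,p}}\big)\le CR^{-1/2}\|(f,g)\|_X.$$

A Neumann series finishes the proof. ∎

From now on, $\eta_y(x)=\exp\big(-\tau(1+|x-y|^2)^{1/2}\big)$ for $y\in\mathbb R^n$, where $\tau>0$ is small.

**Lemma 12.** *Assume (E), and let $\lambda\in\Pi\cup\{\infty\}$. If $L=L(\lambda)$ is invertible at one exponent, it is invertible at all exponents in $(1,\infty)$.*

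*Proof.* Let $L$ be invertible at $r$. By iteration it suffices to treat $p$ with $|1/p-1/r|<1/n$. Choose $\sigma$ as in Proposition 10 for both exponents.

The operators $L^y=\eta_yL\eta_y^{-1}$ and $\eta_y^{-1}L\eta_y$ differ from $L$ by lower order terms of size $O(\tau)$. For small $\tau$ they are therefore invertible at $r$, uniformly in $y$. The operator $N_y=L_\sigma-L^y$ is of lower order. By Sobolev embedding it maps $\mathsf E_{\min(p,r)}$ into $\mathsf F_p\cap\mathsf F_r$, uniformly in $y$. So does $K$.

*Lower bound.* Let $U\in C_c^\infty(\overline\Omega)^2$ and $LU\doteq F\in\mathsf F_p$. Then $V=\eta_yU$ satisfies $L^yV\doteq\eta_yF$.

If $p>r$, use $L_\sigma V\doteq\eta_yF+N_yV$ to get

$$\|V\|_{\mathsf E_p}\le C\big(\|\eta_yF\|_{\mathsf F_p}+\|V\|_{\mathsf E_r}\big)\le C\big(\|\eta_yF\|_{\mathsf F_p}+\|\eta_yF\|_{\mathsf F_r}\big).$$

If $p<r$, put $V_0=L_\sigma^{-1}L^yV\in\mathsf E_p\cap\mathsf E_r$. Then $L^y(V-V_0)\doteq N_yV_0$, so

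$$\|V-V_0\|_{\mathsf E_r}\le C\|V_0\|_{\mathsf E_p}\le C\|\eta_yF\|_{\mathsf F_p}.$$

In both cases Hölder's inequality gives

$$\|U\|_{\mathsf E_p(\Omega\cap\{|x-y|<1\})}\le C\|\eta_y^{1/2}F\|_{\mathsf F_p}.$$

Integrating the $p$-th power over $y$ yields $\|U\|_{\mathsf E_p}\le C\|F\|_{\mathsf F_p}$. By density, $L$ is injective at $p$ and has closed range modulo $\doteq$.

*Dense range.* Let $F$ be smooth with compact support in $\overline\Omega$, and let $U=L^{-1}F\in\mathsf E_r$. If $p>r$, then $U=L_\sigma^{-1}(F+\sigma^2KU)\in\mathsf E_p$. If $p<r$, then $U=\eta_0(\eta_0^{-1}L\eta_0)^{-1}\eta_0^{-1}F$, which lies in $\mathsf E_p$ by Hölder's inequality. ∎

## 5. Proof of Theorem 2

**Invertibility of $L(\infty)$ at some $p$ implies (E).** For $\mu\in C_c^\infty(\Omega)$, take $w=(\mu-c\cdot\nabla\mu)/\beta$. Then $L(\infty)(w,\mu)\doteq(\mathcal A\mu,0,0)$, where $\mathcal A$ is a second order operator with principal symbol

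$$e(x,\xi)=B\xi\cdot\xi-(a\cdot\xi)(c\cdot\xi)/\beta.$$

Thus $\|\mu\|_{W^{2,p}}\le C\|\mathcal A\mu\|_{L^p}$. Insert $\mu=\chi(x)\exp(is\,\xi\cdot x)$ with $|\xi|=1$ and let $s\to\infty$. This gives $\|\chi\|_{L^p}\le C\|e(\cdot,\xi)\chi\|_{L^p}$ for all $\chi\in C_c^\infty(\Omega)$, so $|e|\ge1/C$.

Now $e(x,\xi)>0$ for $\xi\perp a(x)$, and the unit sphere is connected. Hence (E) holds. Proposition 11 then gives the last assertion of the theorem.

**1 ⇒ 3.** Use the data $e^{\lambda_jt}F$ and take the $j$-th Fourier coefficient of the solution. This solves $L(\lambda_j)U\doteq F$ with $\|U\|_{\mathsf E}\le C\|F\|_{\mathsf F}$, uniformly in $j\ne0$. The solution is unique, since a null solution $U$ gives the null solution $e^{\lambda_jt}U$ of (1).

The proof of Lemma 9 uses only this scalar estimate. So $L(\infty)$ is invertible at $p$, and (E) holds. Lemma 12 transfers all these statements to the exponent $2$.

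**3 ⇒ 2.** By Lemma 12 and Proposition 11, $L$ is uniformly invertible at $p$ on $\{\lambda_j:j\ne0\}$. Here the finitely many small frequencies are treated one at a time, by Gaussian averaging.

Extend $k$ to $\mathbb R^n$ by Stein's extension operator, and put $k_0=(\partial_t+1-\Delta)k\in L^q_\perp(L^p(\mathbb R^n))$. For $j\neq0$ define

$$Q_j(f,g,h,k_0)=\big(f,g,h,(\lambda_j+1-\Delta)^{-1}k_0|_\Omega\big),\qquad S_j=L(\lambda_j)^{-1},\qquad Z_j(u,\mu)=(\lambda_ju,u,\mu).$$

Let $M_j=Z_jS_jQ_j$ and $M_0=0$. By (3) and uniform invertibility, $\{M_j\}$ is R-bounded from

$$L^p\times W^{1,p}\times W^{1,p}\times L^p(\mathbb R^n)\quad\text{to}\quad W^{1,p}\times W^{3,p}\times W^{2,p}.$$

Let $j\ne0,-1$ and $w=\lambda_ju$. Then

$$
\begin{aligned}
j(Z_{j+1}-Z_j)U&=(w,0,0),\\
j\big(L(\lambda_{j+1})-L(\lambda_j)\big)U&=\big(w-\operatorname{div}(aw),\ \beta w,\ \nu\cdot aw,\ 0\big),\\
S_{j+1}-S_j&=-S_{j+1}\big(L(\lambda_{j+1})-L(\lambda_j)\big)S_j.
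\end{aligned}
$$

The only nonzero entry of $j(Q_{j+1}-Q_j)$ is $-\lambda_j(\lambda_{j+1}+1-\Delta)^{-1}(\lambda_j+1-\Delta)^{-1}$. Since $|\lambda_{j+1}|\simeq|\lambda_j|$, the differences of $Z_j$, $S_j$ and $Q_j$, multiplied by $j$, satisfy the same square function bounds as these families themselves. Hence $\{j(M_{j+1}-M_j)\}$ is R-bounded.

By (T3) we obtain $(w,u,\mu)\in L^q_\perp(W^{1,p}\times W^{3,p}\times W^{2,p})$. Comparing Fourier coefficients shows that $w=\partial_tu$, that (1) holds, and that the solution is unique.

The implication 2 ⇒ 1 is trivial. ∎

## 6. Proof of Theorem 1

Theorem 2 gives the necessity of (E). Conversely, assume (G) and (E). We show that every $\lambda\in\Pi\cup\{\infty\}$ is regular.

Take $p=2$ and $\sigma$ from Proposition 10. Let $0\le s\le\sigma$ and $L_s(\lambda)U\doteq F$. Put $X=\|U\|_{\mathsf E_2}$ and $d=\|F\|_{\mathsf F_2}$. By the method of continuity, it suffices to prove $X\le Cd$ uniformly in $s$. Constants may depend on $\lambda$.

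Call a quantity *negligible* if, for every $\delta>0$, it is at most $\delta X+C_\delta d$, with $C_\delta$ independent of $U,F,s$. If $Y$ is negligible, so is $(XY)^{1/2}$. Proposition 10 gives $X\le C(d+\|KU\|_{\mathsf F_2})$. So it suffices to show that $\|KU\|_{\mathsf F_2}$ is negligible. Write $\|\cdot\|$ for the $L^2$ norm, and put $w=\lambda u$ if $\lambda\ne\infty$.

*Step 1: dissipation.* Let $B_0$ be the symmetric part of $B$, and let $v=\frac12B_0^{-1}(a+c)$. Completing the square shows that (G) means $\beta\ge B_0v\cdot v$. Hence

$$\operatorname{Re}\big[(aw+B\nabla\mu)\cdot\nabla\bar\mu+(\beta w+c\cdot\nabla\mu)\bar w\big]\ge\varepsilon|\nabla\mu+vw|^2.$$

Test the first equation with $\bar\mu$ and the second with $\bar w$. Add and take real parts. The terms $w\bar\mu$ and $-\mu\bar w$ cancel. For finite $\lambda$, the term $\bar\lambda(\|\nabla u\|^2+s^2\|u\|^2)$ has nonnegative real part. With $\Psi=B(\nabla\mu+vw)$ we obtain

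$$\|\Psi\|^2+s^2\|\mu\|^2\le CdX.$$

So $\Psi$ and $f_1=f-s^2\mu$ are negligible in $L^2$.

*Step 2: an $L^1$ estimate for $w$.* Since (G) need not be strict, Step 1 does not control $w$. We use the conservation law instead. With the Lipschitz field $a_0=a-Bv$, it reads

$$w-\operatorname{div}(a_0w+\Psi)=f_1,\qquad\nu\cdot(a_0w+\Psi)=h\ \text{ on }\Gamma.$$

For $b>0$ put $W=(|w|^2+b^2)^{1/2}$ and $\varphi=\bar w/W$. Then

$$|\varphi|\le1,\qquad|\nabla\varphi|\le2|\nabla w|/b,\qquad w\varphi\ge\max(|w|-b,0),\qquad\operatorname{Re}(w\nabla\varphi)=-\nabla(b^2/W).$$

Test with $\eta_y\varphi$, where $\tau\|a_0\|_{L^\infty}\le\frac12$, and take real parts. The term containing $a_0\cdot\nabla\eta_y$ is absorbed by $\int\eta_yw\varphi$. Since $0\le b^2/W\le b$, an integration by parts bounds $\big|\int\eta_ya_0\cdot\nabla(b^2/W)\big|$ by $Cb$. Thus

$$\int_\Omega\eta_y|w|\le C\Big(b+\frac1b\int_\Omega\eta_y|\Psi||\nabla w|+\int_\Omega\eta_y(|\Psi|+|f_1|)+\int_\Gamma\eta_y|h|\Big).$$

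Minimize over $b$, square, and integrate over $y\in\mathbb R^n$. By Cauchy–Schwarz,

$$\int_{\mathbb R^n}\|\eta_yw\|_{L^1}^2\,dy\le C\big(\|\Psi\|X+\|\Psi\|^2+\|f_1\|^2+d^2\big).$$

The square root of the right side is negligible. Now apply $\|\phi\|^2\le\delta\|\phi\|_{H^1}^2+C_\delta\|\phi\|_{L^1}^2$ to $\phi=\eta_yw$ and integrate over $y$. This shows that $\|w\|$ is negligible.

*Step 3: conclusion.* Since $\nabla\mu=B^{-1}\Psi-vw$, the norm $\|\nabla\mu\|$ is negligible. For finite $\lambda$, interpolation between $\|u\|=|\lambda|^{-1}\|w\|$ and $\|u\|_{H^3}$ shows that $\|u\|_{H^2}$ is negligible. Solving the second equation for $\mu$ shows that $\|\mu\|$ is negligible. Hence so is $\|KU\|_{\mathsf F_2}$.

Thus every $\lambda\in\Pi\cup\{\infty\}$ is regular, and Theorem 2 applies. ∎

## 7. Proofs of the corollaries

### Corollary 3

By Theorem 2 we may assume (E). We must show that $\lambda$ is regular exactly when there is no decaying mode $e^{i\xi\cdot x'}U_0(x_n)$. If there is one, multiplying it by cut-offs $\chi(x'/R)$ and letting $R\to\infty$ shows that $L(\lambda)$ is not bounded below.

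Suppose there is none. The projection onto tangential frequencies $|\xi|>R$ commutes with $L$ and $L_\sigma$. On its range $K$ has norm $O(R^{-2})$, so $L$ is invertible there for large $R$. For $|\xi|\le R$, by Plancherel's theorem and compactness, it suffices to show that the half-line problem is bijective for each $\xi$.

Up to sign, the determinant of the interior system for $(w,\mu)$ is

$$\mathcal D(\zeta)=(1-ia\cdot\zeta)(1-ic\cdot\zeta)+(B\zeta\cdot\zeta)(\beta+\lambda^{-1}\zeta\cdot\zeta),\qquad\zeta=(\xi,\zeta_n).$$

It has degree $4$ in $\zeta_n$, or degree $2$ if $\lambda=\infty$. By (E), $\operatorname{Re}\mathcal D\ge1$ for real $\zeta$. So the interior equations can be solved by extension to the line and Fourier transform.

The argument of $\mathcal D$ changes by at most $\pi$ along the real $\zeta_n$-axis. Since the degree is even, exactly half of the roots lie in the upper half plane. The dimension of the space of decaying solutions therefore equals the number of boundary conditions, and injectivity implies bijectivity. This proves the criterion.

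If $a=0$, then (E) holds. At $\infty$ the decaying solution is $\mu=e^{-\rho x_n}$ with $\operatorname{Re}\rho>0$. Its normal flux has real part $B_{nn}\operatorname{Re}\rho\ne0$. So $\infty$ is regular.

(a) We argue as in [8]. For finite $\lambda$ we have $w=\mu''-|\xi|^2\mu$, so the boundary conditions are $\mu'(0)=\mu'''(0)=0$. A decaying solution satisfies $(\partial_n+\rho_1)(\partial_n+\rho_2)\mu=0$ with $\operatorname{Re}\rho_j>0$. Hence $0=\mu'''(0)=\rho_1\rho_2(\rho_1+\rho_2)\mu(0)$, and so $\mu=0$.

(b) Take

$$\beta=\frac18,\qquad a=0,\qquad B=\begin{pmatrix}27/8&5/\sqrt8\\5/\sqrt8&1\end{pmatrix},\qquad c=-\frac14\Big(\frac{201}{\sqrt8},\,35\Big).$$

Since $\infty$ is regular, Theorem 2 gives maximal regularity for all small $T$. For $T=\pi/2$ we have $\lambda_1=4i$.

Put $\rho_1=1+4i$, $\rho_2=1+2i$ and $\mu_j=\exp(i\sqrt8\,x_1-\rho_jx_2)$. Then $\operatorname{div}(B\nabla\mu_j)=d_j\mu_j$, with $d_1=-2-2i$ and $d_2=-10-6i$. The pair $(d_j\mu_j/(4i),\mu_j)$ solves both interior equations, because

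$$d_j\Big(\frac18-\frac{\rho_j^2-8}{4i}\Big)=1+\frac{201i-35\rho_j}{4}.$$

Both sides equal $(-31+61i)/4$ for $j=1$ and $(-31+131i)/4$ for $j=2$.

For a linear combination with coefficients $\alpha_1,\alpha_2$, the boundary conditions are

$$\sum_j\alpha_j(5i-\rho_j)=0,\qquad\sum_j\alpha_j\rho_jd_j=0.$$

They are linearly dependent, since $\rho_jd_j=(-8+2i)(5i-\rho_j)$ for both $j$. So $4i$ is not regular. ∎

### Corollary 4

Subtracting $u_*$, we may assume $k=0$ and $u(0)=0$. The system then says

$$(\partial_tu,\mu)=L(\infty)^{-1}(f,\ g+\Delta u,\ h).$$

Let $Au$ be the first component of $L(\infty)^{-1}(0,\Delta u,0)$. Regard $A$ as an operator in $W^{1,p}$ with domain $\{u\in W^{3,p}:\partial_\nu u=0\}$. The system is equivalent to $\partial_tu-Au=w_0$ with a given $w_0\in L^q(I;W^{1,p})$, and $\mu$ is determined by the displayed formula.

The equation $(\lambda-A)u=v$ holds if and only if $L(\lambda)(u,\mu)\doteq(L(\infty)(v,0),0)$ for some $\mu$. By Lemma 12 and Proposition 11, the resolvent exists for $\operatorname{Re}\lambda\ge R$ and maps boundedly into $W^{3,p}$. Moreover, $\lambda(\lambda-A)^{-1}$ is R-bounded there. Now apply (T4). ∎

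### Corollary 5

Let $\mathbb X=W^{1,q}(\mathbb T;W^{1,p})\cap L^q(\mathbb T;W^{3,p})$, with real scalars.

*The linear problem.* Theorem 1 gives the oscillatory part. The time averages solve

$$-\operatorname{div}(B\nabla\mu_0)=f_0,\qquad-\Delta u_0=g_0+\mu_0-c\cdot\nabla\mu_0,$$

with homogeneous conormal and Neumann conditions. The free constant in $\mu_0$ is fixed by solvability of the second problem, and the one in $u_0$ by the mean $m$. By elliptic regularity [5, Chapter 2], we obtain a continuous affine solution map $g\mapsto u$ from $L^q(\mathbb T;W^{1,p})$ to $\mathbb X$. The spatial mean of $u$ is $m$ at all times.

*The nonlinearity.* The Gagliardo–Nirenberg inequalities give

$$\|v\|_{L^\infty}\le C\|v\|_{W^{3,p}}^{\vartheta_1}\|v\|_{H^1}^{1-\vartheta_1},\qquad\|v\|_{W^{1,p}}\le C\|v\|_{W^{3,p}}^{\vartheta_2}\|v\|_{H^1}^{1-\vartheta_2},\tag{10}$$

with $\vartheta_1=p/(7p-6)$ and $\vartheta_2=(3p-6)/(7p-6)$. Note that $\vartheta=2\vartheta_1+\vartheta_2<1$. The embedding $\mathbb X\subset C(\mathbb T;H^1)$ is compact. Applying (10) to the factors of $v^3-\tilde v^3$ therefore shows that $v\mapsto v^3-v$ is continuous and compact from $\mathbb X$ to $L^q(\mathbb T;W^{1,p})$.

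By the Leray–Schauder theorem, it remains to bound in $\mathbb X$ all solutions with nonlinearity $s(u^3-u)$, $0\le s\le1$.

*The a priori bound.* Test the equations with $\mu$ and $\partial_tu$, and integrate over a period. Strict (G) and Poincaré's inequality bound $\partial_tu$ and $\nabla\mu$ in $L^2(\mathbb T\times\Omega)$. Hence

$$-\Delta u+s(u^3-u)=g_1+\langle\mu\rangle,$$

where $g_1$ is bounded in $L^2(\mathbb T\times\Omega)$ and $\langle\mu\rangle$ is the spatial mean of $\mu$.

Test this equation with $u-m$ and then with $-\Delta u$. The term $\langle\mu\rangle$ drops out both times. Since $(u^3-u)(u-m)\ge-C$ and $3u^2-1\ge-1$, we obtain a bound for $u$ in $L^2(\mathbb T;H^2)$. Together with the bound on $\partial_tu$, this bounds $u$ in $C(\mathbb T;H^1)$.

The linear estimate and (10) now give $\|u\|_{\mathbb X}\le C+C\|u\|_{\mathbb X}^{\vartheta}$. Since $\vartheta<1$, this is the required bound. ∎
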